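# Two walks with the same limit: a short proof of Brofferio's theorem on Aff(ℚ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio proved that the Poisson boundary of a random walk with finite first moment on the rational affine group is the product of the completions of ℚ that are contracted in mean. We give a short, self-contained proof. Two walks with the same limit differ at time $n$ by a group element of height $o(n)$. If the walks are independent given their limit, this height bounds the conditional entropy of each of them. The proof uses no adeles, approximating rays or truncation to finitely many primes, and no ergodic theorem other than the strong law of large numbers.

## 1. The theorem

Let $G=\mathrm{Aff}(\mathbb Q)$ be the group of maps $g=(a,b):z\mapsto az+b$ with $a\in\mathbb Q^*$ and $b\in\mathbb Q$. Let $V$ be the set of *places*, that is, the primes together with $\infty$, where $\mathbb Q_\infty=\mathbb R$. The product formula says that $\prod_{p\in V}|q|_p=1$ for $q\in\mathbb Q^*$.

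Let $\mu$ be a probability measure on $G$ such that

$$\int\Big(\sum_{p\ \mathrm{prime}}\big|\log|a|_p\big|+\sum_{p\in V}\log^+|b|_p\Big)\,d\mu(a,b)<\infty. \tag{M}$$

Put

$$\phi_p=\int\log|a|_p\,d\mu(a,b),\qquad B^*=\prod_{p\in V:\ \phi_p<0}\mathbb Q_p .$$

The space $B^*$ has the product topology and the diagonal action of $G$. An empty product is a point.

Let $g_n=(a_n,b_n)$ be independent with law $\mu$. The random walk starts at the identity $x_0$ and is given by

$$x_n=g_1\cdots g_n=(A_n,Z_n),\qquad A_n=a_1\cdots a_n,\qquad Z_n=\sum_{k=1}^nA_{k-1}b_k .$$

Let $\mathcal I$ be the σ-field of events invariant under the time shift $(x_n)\mapsto(x_{n+1})$. It is contained in the tail σ-field $\mathcal T=\bigcap_n\sigma(x_n,x_{n+1},\dots)$.

The *Poisson boundary* is the path space equipped with $\mathcal I$, modulo null sets. To identify it with a measured $G$-space $(B,\nu)$ is to give a shift-invariant, $G$-equivariant map from paths to $B$, defined almost everywhere, which has law $\nu$ and generates $\mathcal I$ modulo null sets [Ka00].

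**Theorem** (Brofferio [Br06]). *Assume* (M).

**(a)** *There is a random point $Z\in B^*$ such that, almost surely, $x_nz\to Z$ for every $z\in B^*$. Its law $\nu^*$ is the unique probability measure on $B^*$ that is stationary, meaning $\mu*\nu^*=\nu^*$.*

**(b)** *Modulo null sets, $\sigma(Z)=\mathcal I=\mathcal T$. Thus $(B^*,\nu^*)$ is the Poisson boundary.*

**(c)** *Suppose that $\mu$ is not supported by an abelian subgroup. Then $\nu^*$ has no atoms unless $B^*$ is a point, and the Poisson boundary is trivial if and only if all $\phi_p$ vanish.*

Parts (a) and (b) are the main theorem of [Br06]. The non-abelian hypothesis made there is needed only for the complement (c). We do not assume that the support of $\mu$ generates $G$. Zero drifts and infinitely many contracting places are allowed.

## 2. Previous proofs, and what is new

Kaimanovich [Ka91] treated affinities with dyadic coefficients, and Brofferio [Br04] treated finitely generated subgroups of $G$. I know of two approaches to the full theorem.

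* **Brofferio [Br06]** embeds $G$ in an adelic group and proves a uniform growth bound for gauges centred at adelic points. She constructs a model path from $Z$ and compares the walk with it by three separate laws of large numbers. Schapira [Sc09] extended this method to triangular matrices over number fields.

* **Brofferio and Schapira [BS11]** treat $GL_d(\mathbb Q)$. Their counting argument is simpler, since they only bound the diameter of the set of rational matrices near the model path. The model path comes from Oseledets' theorem over each $\mathbb Q_p$.

Both approaches track the walk at a finite set of places, bound the error from the other places, and finally let the finite set grow. The reason is that $Z$ need not be an adele, so a model path built from all its coordinates can lie at infinite distance from the walk. Both conclude with Kaimanovich's almost sure Shannon theorem for conditional walks and his entropy criterion [Ka00].

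**What is new here is the proof of (b).** We replace the model path by a second random walk $(x_n')$ that has the same limit $Z$ and is independent of the first walk given $Z$. This has three effects.

1. Nothing has to be constructed from $Z$, and one geometric series compares the two walks at any place.
2. The second walk is rational and also satisfies (M). So Fatou's lemma sums the comparison over all places at once.
3. The entropy bound takes one line:
$$H(x_n\mid Z)\le H(x_n^{-1}x_n')\le 4\,\mathbb E\big[\text{height of }x_n^{-1}x_n'\big]+O(1)=o(n).$$

Several ingredients are borrowed. The use of heights comes from [Br06], and that of subadditive local lengths from [BS11]. The proof of (a) is the classical contraction argument. Conditionally independent copies are a standard device in ergodic theory and information theory.

The implication from $H(x_n\mid Z)=o(n)$ to (b) is the mean form of Kaimanovich's criterion [Ka85, Ka00], which builds on [De80, KV83]. We prove it in Step 4, so no theorem of boundary theory is assumed.

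## 3. Proof of (a) and (b)

For a countably valued random variable $X$ and a σ-field $\mathcal F$, let

$$H(X\mid\mathcal F)=-\mathbb E\sum_x\mathbb P(X=x\mid\mathcal F)\log\mathbb P(X=x\mid\mathcal F).$$

We use the chain rule $H(X,Y\mid\mathcal F)=H(X\mid\mathcal F)+H(Y\mid X,\mathcal F)$ and two standard cases of Jensen's inequality.

* **(E1)** $H(X)\le\mathbb E[-\log q(X)]$ for every probability vector $q$.
* **(E2)** If $\mathcal F\subset\mathcal F'$, then $H(X\mid\mathcal F')\le H(X\mid\mathcal F)$. When $H(X)<\infty$, equality holds if and only if $X$ has the same conditional law given $\mathcal F'$ as given $\mathcal F$.

### Step 1. The height

For $g=(a,b)$ put

$$\ell_p(g)=\log\max(1,|a|_p,|b|_p)\quad(p\text{ prime}),\qquad \ell_\infty(g)=\log\big(2\max(1,|a|,|b|)\big),$$

and let $\ell=\sum_{p\in V}\ell_p$. Since $(a,b)(a',b')=(aa',b+ab')$, we have

$$0\le\ell_p(gh)\le\ell_p(g)+\ell_p(h). \tag{1}$$

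At a prime this is the ultrametric inequality. At $\infty$, the factor 2 absorbs the loss in the triangle inequality.

Write $g(z)=(rz+s)/t$ with integers satisfying $\gcd(r,s,t)=1$. Then

$$\max(1,|a|_p,|b|_p)=\max(|r|_p,|s|_p,|t|_p)\,/\,|t|_p,$$

and the numerator equals 1 at every prime. The product formula gives

$$e^{\ell(g)}=2\max(|r|,|s|,|t|).$$

Now $g^{-1}(z)=(tz-s)/r$, and there are $O(N^2)$ integer triples with $\max(|r|,|s|,|t|)=N$. Hence

$$\ell(g^{-1})=\ell(g)\qquad\text{and}\qquad C:=\sum_{g\in G}e^{-4\ell(g)}<\infty.$$

By (E1) with $q=e^{-4\ell}/C$, every $G$-valued random variable $Y$ satisfies

$$H(Y)\le4\,\mathbb E\,\ell(Y)+\log C. \tag{2}$$

The product formula also gives $\log^+|a|_\infty\le\sum_{p\ \mathrm{prime}}\log^+|a^{-1}|_p$. So $\ell$ is at most $\log2$ plus the integrand in (M). Therefore $\mathbb E\,\ell(g_1)<\infty$, and $H(g_1)<\infty$ by (2).

Finally, $\big|\log|a|_p\big|\le\ell_p(g)+\ell_p(g^{-1})$. So $\sum_{p\in V}\mathbb E\big|\log|a_1|_p\big|<\infty$, and in particular all the drifts $\phi_p$ are finite.

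### Step 2. The limit, and two paths that share it

Call a path *typical* if, for every $p\in V$,

$$\log|A_n|_p=n\phi_p+o(n)\qquad\text{and}\qquad\log^+|b_n|_p=o(n).$$

No uniformity in $p$ is required. By the strong law of large numbers, almost every path is typical. (For the second condition, a sequence whose averages converge has $n$-th term $o(n)$.) Along a typical path,

$$|A_{k-1}b_k|_p=O\big(e^{k(\phi_p+\varepsilon)}\big)\qquad\text{for every }p\in V\text{ and }\varepsilon>0. \tag{3}$$

If $\phi_p<0$, it follows that $Z_n$ converges in $\mathbb Q_p$, while $A_n\to0$. Hence $x_nz\to Z:=\lim_n x_n0$ for every $z\in B^*$.

On the set of paths where $\lim_n x_n0$ exists, this limit is shift-invariant and $G$-equivariant. Put $Z=0$ elsewhere. Then $\sigma(Z)\subset\mathcal I\subset\mathcal T$. Moreover, almost surely,

$$Z=x_kZ^{(k)}, \tag{4}$$

where $Z^{(k)}$ is the limit of the walk with increments $g_{k+1},g_{k+2},\dots$.

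Taking $k=1$ in (4) shows that the law $\nu^*$ of $Z$ is stationary. If $\lambda$ is any stationary probability measure and $f$ is bounded and continuous on $B^*$, then

$$\int f\,d\lambda=\mathbb E\int f(x_nz)\,d\lambda(z)\longrightarrow\mathbb Ef(Z).$$

Since $B^*$ is metrizable, $\lambda=\nu^*$. This proves (a).

**Lemma.** *If two typical paths $(x_n)$ and $(x_n')$ have the same limit in $B^*$, then $\ell_p(x_n^{-1}x_n')=o(n)$ for every $p\in V$.*

*Proof.* Put $d_k=A_{k-1}'b_k'-A_{k-1}b_k$. Then

$$x_n^{-1}x_n'=\Big(\frac{A_n'}{A_n},\ \frac1{A_n}\sum_{k\le n}d_k\Big).$$

Both $|A_n|_p$ and $|A_n'|_p$ are $e^{n\phi_p+o(n)}$. It therefore suffices to show that, for all small $\varepsilon>0$,

$$\Big|\sum_{k\le n}d_k\Big|_p=O\big(e^{n(\phi_p+\varepsilon)}\big).$$

By (3), $|d_k|_p=O(e^{k(\phi_p+\varepsilon)})$. If $\phi_p\ge0$, sum this increasing geometric bound over $k\le n$. If $\phi_p<0$, equality of the limits says that $\sum_{k\le n}d_k=-\sum_{k>n}d_k$ in $\mathbb Q_p$. In that case take $\varepsilon<-\phi_p$ and sum the decreasing geometric bound over $k>n$. ∎

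### Step 3. The conditional entropy is sublinear

Sample $Z$ with law $\nu^*$. Then sample two paths $(x_n)$ and $(x_n')$ independently from the conditional law of the walk given $Z$. This conditional law exists because the path space and $B^*$ are Polish.

Each path, taken alone, is a $\mu$-random walk. Almost surely both are typical and both have limit $Z$.

Put $y_n=x_n^{-1}x_n'=g_n^{-1}\cdots g_1^{-1}g_1'\cdots g_n'$. By (1),

$$\frac{\ell_p(y_n)}n\le M_{n,p}:=\frac1n\sum_{k=1}^n\ell_p(g_k^{-1})+\frac1n\sum_{k=1}^n\ell_p(g_k').$$

The mean $m_p=\mathbb EM_{n,p}$ does not depend on $n$, and $m:=\sum_pm_p=2\,\mathbb E\,\ell(g_1)$ is finite.

By the Lemma and the strong law for each walk separately, the nonnegative variables $M_{n,p}-\ell_p(y_n)/n$ converge almost surely to $m_p$. Fatou's lemma, for the product of $\mathbb P$ with counting measure on $V$, gives

$$m\le\liminf_{n\to\infty}\Big(m-\frac{\mathbb E\,\ell(y_n)}n\Big).$$

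Thus $\mathbb E\,\ell(y_n)=o(n)$.

Given $Z$, the variables $x_n$ and $x_n'$ are independent and have the same law. Given $x_n$, the variables $x_n'$ and $y_n$ determine each other. So, by (2),

$$h_n:=H(x_n\mid Z)=H(x_n'\mid Z,x_n)=H(y_n\mid Z,x_n)\le H(y_n)=o(n). \tag{5}$$

### Step 4. The limit generates the tail

Fix $k\ge1$, put $U=(g_1,\dots,g_k)$, and let $n\ge k$. All entropies below are finite because $H(g_1)<\infty$.

By (4), the pairs $(U,Z)$ and $(U,Z^{(k)})$ determine each other. Also, $U$ is independent of the later increments. Therefore

$$H(x_n\mid U,Z)=H(g_{k+1}\cdots g_n\mid U,Z^{(k)})=h_{n-k}. \tag{6}$$

Since $(U,x_n)$ is independent of the increments after time $n$, (E2) gives

$$H(U\mid\mathcal T)\ge H(U\mid x_n,g_{n+1},g_{n+2},\dots)=H(U\mid x_n)\ge H(U\mid x_n,Z). \tag{7}$$

Let $\delta=H(U\mid Z)-H(U\mid\mathcal T)$. This is nonnegative because $\sigma(Z)\subset\mathcal T$. By (7), the chain rule and (6),

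$$\delta\le H(U\mid Z)-H(U\mid x_n,Z)=H(x_n\mid Z)-H(x_n\mid U,Z)=h_n-h_{n-k}.$$

Sum over $n=k,2k,\dots,jk$. By (5), we get $j\delta\le h_{jk}=o(j)$ as $j\to\infty$. Hence $\delta=0$.

By the equality case of (E2), $\mathbb P(U=u\mid\mathcal T)=\mathbb P(U=u\mid Z)$ almost surely for every $u\in G^k$. As $k$ was arbitrary, the orthogonal projections $\mathbb E[\,\cdot\mid\mathcal T]$ and $\mathbb E[\,\cdot\mid Z]$ agree on the indicators of all cylinder sets. These span a dense subspace of $L^2$ of the path space, so the two projections are equal.

Thus $\mathcal T=\sigma(Z)$ modulo null sets. Since $\mathcal I$ lies between them, (b) is proved. ∎

**Remark.** The Poisson boundary is also described as the maximal $\mu$-boundary, and this form of the theorem follows directly. By (a), $x_n\nu^*\to\delta_Z$ almost surely. If $(B',\nu')$ is any $\mu$-boundary, with $x_n\nu'\to\delta_W$, then $W$ is shift-invariant. So (b) gives $W=\pi(Z)$ for a measurable map $\pi:B^*\to B'$, which sends $\nu^*$ to $\nu'$. The relations $Z=g_1Z^{(1)}$ and $W=g_1W^{(1)}$ show that $\pi(gz)=g\pi(z)$ for $\mu\otimes\nu^*$-almost every $(g,z)$.

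## 4. Proof of (c)

Suppose that $\phi_p<0$, and let $\nu_p$ be the marginal of $\nu^*$ on $\mathbb Q_p$. If $\nu_p$ has atoms, those of maximal mass form a finite nonempty set $S$. Stationarity gives

$$\nu_p(\{z\})=\sum_g\mu(g)\,\nu_p(\{g^{-1}z\}),$$

which forces $g^{-1}S=S$ for every $g$ in the support of $\mu$. All these affine maps then fix the barycentre $c$ of $S$. They have the form $z\mapsto c+a(z-c)$, so they commute, contrary to the hypothesis.

Thus, if some drift is negative, $\nu^*$ has no atoms and the boundary is nontrivial. If no drift is negative, $B^*$ is a point. By the product formula and the absolute convergence noted in Step 1, $\sum_{p\in V}\phi_p=0$. So the second case occurs exactly when all the drifts vanish. ∎
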